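\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}

\begin{document}

\title{\bf Hierarchical Minimum-Aberration Model-Fitting\\ is NP-Hard in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlinear matroid optimization finds, for any fixed number of factors, a
minimum-aberration polynomial model for a given design in polynomial time.
That model need not be hierarchical, as statistical practice usually requires.
We show that this requirement makes the problem intractable. For two factors,
it is NP-complete to decide whether a given hierarchical set of monomials
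contains an identifiable hierarchical model, even when it is known to contain
an identifiable one. For three factors, it is NP-hard to minimize the largest
average degree of a factor over identifiable hierarchical models.
\end{abstract}

\section{Introduction}

A {\em design} is a set $P$ of $m$ points in $\Q^k$, whose coordinates are
called {\em factors}. A {\em model} is a finite set $B\subset\N^k$ of exponents.
It is {\em identifiable} by $P$ if the matrix $(p^\beta)_{p\in P,\,\beta\in B}$
is square and invertible. It is {\em hierarchical}, or a {\em staircase}, if it
contains every $\alpha\in\N^k$ that lies coordinatewise below one of its members.
Its {\em profile} is $u(B):=\sum_{\beta\in B}\beta$. This article concerns the
following problem.

\vskip.2cm\noindent{\bf Hierarchical Minimum-Aberration Model-Fitting.}
Given an $m$-point design $P\subset\Q^k$ and a function $f:\R^k\to\R$, find a
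hierarchical model $B$, identifiable by $P$, whose {\em aberration}
$f\left(\frac1m u(B)\right)$ is least.

\vskip.2cm
Without the word ``hierarchical'', the feasible models within any finite
candidate set are the bases of a vectorial matroid. Berstein, Lee,
Maruri-Aguilar, Onn, Riccomagno, Weismantel and Wynn \cite{BLM} used this to
solve the problem in polynomial time for every fixed $k$ and every $f$ given by
a comparison oracle. They also treat {\em generalized aberrations}, in which the
profile is replaced by a fixed number of sums of small integer weights.

They point out that hierarchical models are the natural ones in practice, and
accordingly take as candidate set the union of all $m$-element staircases.
This makes every hierarchical model available to their algorithm, but it does
not make the output hierarchical.

\begin{example}
Let $P=\{(0,0),(1,1),(2,2)\}$ and let $f$ be the maximum of the coordinates.
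The identifiable hierarchical models are $\{1,x,x^2\}$ and $\{1,y,y^2\}$, both of
aberration $1$. The identifiable model $\{1,x,y^2\}$ has aberration $2/3$.
\end{example}

The identifiable hierarchical models form the {\em statistical fan} of the
design. Those among them that arise from Gr\"obner bases form the
{\em algebraic fan}, see \cite{BMO,PRW}. For fixed $k$, the algebraic fan can be
listed in polynomial time \cite{BOT}, and it contains an optimal model whenever
$f$ is concave and nondecreasing. For the whole statistical fan there are
enumeration algorithms \cite{HKP,KK}, but the number of models to be listed can
be superpolynomial. It is therefore natural to ask whether the method of
\cite{BLM}, or any other, can optimize over the statistical fan in polynomial
time when $k$ is fixed. We show that the answer is negative unless P${}={}$NP.

\begin{theorem}\label{Two}
For every fixed $k\ge2$ it is NP-complete to decide, given a design
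$P\subset\Q^k$ and an explicitly listed staircase $N\subset\N^k$, whether $N$
contains a hierarchical model identifiable by $P$. This holds even if $N$ is
known to contain some model identifiable by $P$.
\end{theorem}

With one factor there is only one staircase of each size, so the bound on $k$ is
best possible. The theorem settles the simplest generalized aberration, and with
one more factor it also covers linear aberrations.

\begin{corollary}\label{Linear}
Unless {\rm P}${}={}${\rm NP}, the following hold for identifiable hierarchical models.
\begin{enumerate}
\item For $k=2$, the least number of monomials outside a given staircase cannot
be approximated within any factor in polynomial time.
\item For $k=3$, the aberration given by $f(u)=-u_3$ cannot be minimized in
polynomial time.
\end{enumerate}
\end{corollary}

These statements rely on a specially chosen candidate set, or on a criterion
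that rewards high degree. Our second theorem needs neither. It concerns one of
the basic aberrations of \cite{BLM}, the largest average degree of a factor.

\begin{theorem}\label{Three}
For every fixed $k\ge3$ and $f(u)=\max\{u_1,\dots,u_k\}$, it is NP-complete to
decide whether a given design $P\subset\N^k$ has an identifiable hierarchical
model of aberration at most a given number.
\end{theorem}

The closest earlier result is due to Braun and Pokutta \cite{BP}. They proved
that finding a maximum-weight staircase supporting a border basis of a
zero-dimensional ideal is NP-hard. There the ideal is given by generators, the
weights are part of the input, and the number of variables is not fixed.
Here the number of variables is two or three, the input is a list of rational
points, and in Theorem \ref{Three} the objective is fixed. The difficulty is to
place an arbitrary combinatorial structure in so few variables while keeping the
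points rational. We use two classical tools for this: the rational
parametrization of a plane curve of degree $e$ with a point of multiplicity
$e-1$, and the distraction of a monomial ideal into a grid of points, which goes
back to Macaulay and Hartshorne.

The scope of these results is limited. They are lower bounds and give no new
algorithm. We do not know whether Theorem \ref{Three} holds for $k=2$. Nor do we
make progress on the main open problem of nonlinear combinatorial optimization
with small weights, a deterministic polynomial time algorithm for exact
matching; see \cite{Goel} for its current status.

The article is organized as follows. In \S2 we fix notation, prepare two lemmas,
and recall the tractable cases. In \S3 we prove Theorem \ref{Two}, and in \S4
Theorem \ref{Three}. In \S5 we derive Corollary \ref{Linear} and treat weighted norms.

\section{Preliminaries, Preparation and Tractable Cases}

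\subsection{Preliminaries}

We write $\N$ for the nonnegative integers. Elements of $\N^k$ are called
{\em cells} and are ordered coordinatewise. The {\em degree} $|\alpha|$ of a cell
is the sum of its coordinates. If $N$ is a staircase and $R\subseteq N$, then
$N\setminus R$ is a staircase exactly when $R$ is upward closed in $N$.

In the plane the variables are $x,y$, and we write
$$[i]_j\ :=\ (i,j-i)\qquad(0\le i\le j)$$
for the cell of degree $j$ with first coordinate $i$. Thus
$[i]_j+[i']_{j'}=[i+i']_{j+j'}$, and the two cells directly above $[i]_j$ are
$[i]_{j+1}$ and $[i+1]_{j+1}$.

Coordinates of design points are encoded in binary. All exponents in an
$m$-element staircase are smaller than $m$, so its identifiability can be checked
in polynomial time. Hence the problems in both theorems are in NP. Appending zero
coordinates to a design does not change its identifiable models, since any
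monomial involving a new variable vanishes on it. So it suffices to prove
hardness for $k=2$ and $k=3$ respectively.

Both reductions start from {\em three-dimensional matching}, which is
NP-complete \cite{GJ}. An instance consists of the sets
$$X=\{1,\dots,n\},\qquad Y=\{n+1,\dots,2n\},\qquad Z=\{2n+1,\dots,3n\}$$
and triples $(\xi_t,\eta_t,\zeta_t)\in X\times Y\times Z$ for $t=1,\dots,\tau$,
where we may assume $\tau\ge n\ge1$. The question is whether there is a
{\em perfect matching}, that is, a set $I$ of $n$ indices whose triples are
pairwise disjoint.

\subsection{Preparation}

For $\alpha\in\N^k$ put
$$\phi_\alpha\ :=\ \prod_{h=1}^k\ \prod_{j=0}^{\alpha_h-1}(x_h-j)\ .$$
The following facts about these polynomials are standard.

\begin{lemma}\label{Grid}
Let $S\subset\N^k$ be a staircase.
\begin{enumerate}
\item The polynomials $\phi_\alpha$, $\alpha\in S$, span the same space as the
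monomials $x^\alpha$, $\alpha\in S$.
\item They restrict to a basis of the functions on the point set $S$, whereas
$\phi_\alpha$ vanishes on $S$ for every $\alpha\notin S$.
\item If a design contains $S$, then every staircase identifiable by it contains $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\phi_\alpha-x^\alpha$ is a combination of proper divisors of
$x^\alpha$, which gives (1). For $p\in\N^k$ we have $\phi_\alpha(p)\ne0$ if and
only if $\alpha\le p$, which gives (2) by triangularity. If a staircase $B$ is
identifiable by a design containing $S$, then by (1) the $\phi_\beta$,
$\beta\in B$, span all functions on $S$. By (2) this forces $B\supseteq S$.
\end{proof}

The next lemma lets us specify a design through the relations among its monomials.

\begin{lemma}\label{Kernel}
Let $N\subset\N^k$ be a staircase and let $P_0\subset\Q^k$ be finite. Let
$F_1,\dots,F_r$ be a basis of the polynomials that are supported on $N$ and
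vanish on $P_0$. One can compute in polynomial time a design $P\subseteq P_0$
with the following property. For $R\subseteq N$, the model $N\setminus R$ is
identifiable by $P$ if and only if $|R|=r$ and the $r\times r$ matrix of
coefficients of $F_1,\dots,F_r$ at the cells of $R$ is invertible.
\end{lemma}

\begin{proof}
Let $P$ index a row basis of $(p^\beta)_{p\in P_0,\,\beta\in N}$. Passing to these
rows preserves the kernel, so $|P|=|N|-r$. The columns indexed by $N\setminus R$
are independent exactly when no nonzero combination of the $F_i$ has all its
coefficients on $R$ equal to zero.
\end{proof}

\subsection{Tractable Cases}

We recall for comparison what Gr\"obner bases achieve; see \cite{BOT,BMO}.
Nothing here is used in our proofs. For a weight vector $\pi$ with positive
entries, the standard monomials of the ideal of $P$, under a term order refining
$\pi$, form a hierarchical model that minimizes $\pi\cdot u(B)$ over all
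identifiable models. Consequently the algebraic fan contains an optimal model for
every concave nondecreasing $f$. Taking $\pi=(1,\dots,1)$ also gives a
$k$-approximation for the aberration in Theorem \ref{Three}, because
$\max_h u_h\le\sum_h u_h\le k\max_h u_h$.

Theorem \ref{Three} shows that concavity cannot be dropped here.
Corollary \ref{Linear} shows the same for monotonicity.

\section{Two Factors}

We construct a planar design whose relations are indexed by the elements of a
three-dimensional matching instance. Most of its points lie on one rational
curve, and the equation of this curve records the triples.

\begin{lemma}\label{Curve}
Let $q,q'\in\Q[x,y]$ be coprime nonzero forms of degrees $e$ and $e-1$ with
nonnegative coefficients, and let $Q:=q+q'$. For $j=1,2,\dots$ put
$$p_j\ :=\ -\frac{q'(j,1)}{q(j,1)}\cdot(j,1)\ \in\ \Q^2\ .$$
A polynomial of degree at most $b$ vanishes on $p_1,\dots,p_{eb+1}$ if and only
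if it is divisible by $Q$.
\end{lemma}

\begin{proof}
Both $q(j,1)$ and $q'(j,1)$ are positive, so the $p_j$ are well defined and
distinct. They are zeros of $Q$, since $Q(jy,y)=y^{e-1}\left(y\,q(j,1)+q'(j,1)\right)$.

The difference between the highest and lowest degree of a polynomial is additive
under products, and it equals $1$ for $Q$. So in any factorization of $Q$ into
two factors over $\C$, one factor is homogeneous. That factor divides both $q$
and $q'$, and is therefore constant. Thus $Q$ is irreducible, and the claim
follows from B\'ezout's theorem.
\end{proof}

Given an instance of three-dimensional matching, put
$$d:=6n,\qquad c_t:=3dt,\qquad e:=3d(\tau+1),\qquad D:=e+d\ .$$
Define forms $q$ and $q'$ of degrees $e$ and $e-1$ by
$$q(x,1)\ :=\ \lambda+x^e+\sum_{t=1}^\tau\left(x^{c_t-2\xi_t}+x^{c_t+1-2\eta_t}\right),
\qquad q'(x,1)\ :=\ \sum_{t=1}^\tau x^{c_t-2\zeta_t}\ .$$
Here $\lambda\in\{1,\dots,e\}$ is chosen so that $q$ and $q'$ are coprime. This is
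possible because $y$ does not divide $q$, and each of the at most $e-1$ roots of
$q'(x,1)$ excludes at most one value of $\lambda$. A suitable value is found by
gcd computations. Let $Q:=q+q'$.

Each $c_t$ is even, and the exponents belonging to triple $t$ lie between $c_t-d$
and $c_t$. These ranges are pairwise disjoint, and all of them lie between $2d$
and $e-3d$.

Let $N$ consist of all cells of degree at most $D+1$, except for the following
{\em omitted} cells of degree $D+1$:
\begin{itemize}
\item the cells $[i]_{D+1}$ with $i$ even and $0\le i\le d+1$;
\item the cells $[e+i]_{D+1}$ with $i$ odd and $0\le i\le d+1$;
\item the cells $[c_t]_{D+1}$, $[c_t+1]_{D+1}$ and $[c_t+2]_{D+1}$ for $t=1,\dots,\tau$.
\end{itemize}
For $i=1,\dots,3n$ put $a_i:=[2i]_d$, and let $S$ consist of all cells of degree
at most $d$ other than the $a_i$. Both $N$ and $S$ are staircases. Finally, with
$p_j$ as in Lemma \ref{Curve}, put
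$$P_0\ :=\ \{p_1,\dots,p_{e(D+1)+1}\}\ \cup\ \left(S+(1,1)\right),
\qquad F_i\ :=\ Q\cdot\phi_{a_i}(x-1,y-1)\ .$$

\begin{lemma}\label{Relations}
The polynomials $F_1,\dots,F_{3n}$ form a basis of the polynomials supported on
$N$ that vanish on $P_0$.
\end{lemma}

\begin{proof}
The $F_i$ are linearly independent. They have degree $D$, so they are supported
on $N$. They vanish on $P_0$ by Lemmas \ref{Curve} and \ref{Grid}.

Conversely, let $F$ be supported on $N$ and vanish on $P_0$. By Lemma
\ref{Curve}, $F=Qg$ with $\deg g\le d+1$. Let $g_i$ be the coefficient of $g$ at
$[i]_{d+1}$. Apart from $0$ and $e$, all exponents of $q(x,1)$ are at distance
more than $d+1$ from both $0$ and $e$. So for $0\le i\le d+1$, the coefficient of
$F$ at $[i]_{D+1}$ is $\lambda g_i$, and its coefficient at $[e+i]_{D+1}$ is
$g_i$. One of these two cells is omitted, so $g_i=0$. Hence $\deg g\le d$.

Since $Q$ is positive on $S+(1,1)$, the polynomial $g(x+1,y+1)$ vanishes on $S$.
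By Lemma \ref{Grid}, it is a combination of the $\phi_{a_i}$.
\end{proof}

To each triple we attach the three cells
$$\alpha_t:=[c_t]_D,\qquad \beta_t:=[c_t+1]_D,\qquad \gamma_t:=[c_t]_{D-1}\ .$$
The cells directly above $\gamma_t$ are $\alpha_t$ and $\beta_t$, and both are
maximal in $N$. The {\em column} of a cell is the vector in $\Q^{3n}$ of the
coefficients of $F_1,\dots,F_{3n}$ at that cell.

\begin{lemma}\label{Columns}
The columns of $\alpha_t$ and $\beta_t$ are the unit vectors with indices $\xi_t$
and $\eta_t$. The column of $\gamma_t$, restricted to the indices in $Z$, is the
unit vector with index $\zeta_t$.
\end{lemma}

\begin{proof}
Write $q_s$ and $q'_s$ for the coefficients of $x^s$ in $q(x,1)$ and $q'(x,1)$.
The polynomial $\phi_{a_i}(x-1,y-1)$ is the monomial with exponent $a_i$ plus a
combination of its proper divisors. So the coefficients of $F_i$ at $\alpha_t$,
$\beta_t$ and $\gamma_t$ are
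$$q_{c_t-2i}\ ,\qquad q_{c_t+1-2i}\ ,\qquad
q'_{c_t-2i}+\kappa_i\,q_{c_t-2i}+\kappa'_i\,q_{c_t+1-2i}$$
for some constants $\kappa_i,\kappa'_i$. All these subscripts lie in the range of
triple $t$. By parity, $q_{c_t-2i}$ equals $1$ for $i=\xi_t$ and $0$ otherwise,
and $q_{c_t+1-2i}$ equals $1$ for $i=\eta_t$ and $0$ otherwise. In particular,
both vanish for $i\in Z$. Finally, $q'_{c_t-2i}$ equals $1$ for $i=\zeta_t$ and
$0$ otherwise.
\end{proof}

We can now prove our first theorem.

\vskip.2cm\noindent{\bf Theorem \ref{Two}\ }
{\it For every fixed $k\ge2$ it is NP-complete to decide, given a design
$P\subset\Q^k$ and an explicitly listed staircase $N\subset\N^k$, whether $N$
contains a hierarchical model identifiable by $P$. This holds even if $N$ is
known to contain some model identifiable by $P$.}

\begin{proof}
The sets $N$ and $P_0$ are computable in polynomial time. Let $P\subseteq P_0$ be
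the design given by Lemma \ref{Kernel}. As the $F_i$ are independent, some $3n$
columns are independent, so $N$ contains an identifiable model. It contains a
hierarchical one if and only if some upward closed set $R\subseteq N$ of $3n$
cells has independent columns. We show that this happens if and only if there is
a perfect matching.

Let $I$ be a perfect matching and put $R:=\{\alpha_t,\beta_t,\gamma_t:t\in I\}$.
This set is upward closed in $N$. By Lemma \ref{Columns}, its columns form a block
triangular matrix whose diagonal blocks are permutation matrices. So they are
independent.

Conversely, let $R$ be upward closed with $3n$ independent columns. Cells of
degree $D+1$ have zero columns, so none of them is in $R$. Hence, if
$[i]_{D-j}\in R$, then all of the $j+2$ consecutive cells
$[i]_{D+1},\dots,[i+j+1]_{D+1}$ above it are omitted. The only maximal runs of two
or more consecutive omitted cells are the runs of length three starting at the
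$c_t$. Therefore $R\subseteq\{\alpha_t,\beta_t,\gamma_t:1\le t\le\tau\}$.

Each row with index $\zeta\in Z$ is nonzero on $R$. So by Lemma \ref{Columns} we
can choose, for each $\zeta\in Z$, an index $t$ with $\zeta_t=\zeta$ and
$\gamma_t\in R$. For the $n$ chosen indices we have $\alpha_t,\beta_t\in R$ by
upward closure. The columns of these $2n$ cells are independent unit vectors, so
the chosen triples have distinct $\xi_t$ and distinct $\eta_t$. They form a
perfect matching.
\end{proof}

\section{Three Factors}

In Theorem \ref{Three} there is no candidate set, so the design and the bound on
the aberration must by themselves confine the model. We take for the design the
graph of a form over a planar staircase. Models of least weighted degree then
have a simple description. The numerical parameters of \S3 are not used in this
section, and we reuse their names.

\begin{lemma}\label{Graph}
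Let $\Lambda\subset\N^2$ be a staircase whose cells have degree less than $2e$.
Let $\Sigma\subseteq\{0,\dots,e\}$, and put
$$q:=\sum_{s\in\Sigma}x^sy^{e-s},\qquad
P:=\{(i,j,q(i,j)):(i,j)\in\Lambda\},\qquad \omega:=(1,1,e)\ .$$
Say that $a\in\N^2$ is {\em linked} to $r\in\Lambda$ if $r=a+[s]_e$ for some $s\in\Sigma$.
\begin{enumerate}
\item Every model $B$ identifiable by $P$ satisfies
$\omega\cdot u(B)\ge\sum_{\lambda\in\Lambda}|\lambda|$.
\item If equality holds, then
\begin{equation}\label{e_form}
B\ =\ \left((\Lambda\setminus R)\times\{0\}\right)\ \cup\ \left(A\times\{1\}\right)
\end{equation}
for some $R\subseteq\Lambda$ and $A\subset\N^2$, and there is a bijection
$\sigma:A\to R$ such that each $a\in A$ is linked to $\sigma(a)$.
\item If $B$ has the form {\rm(\ref{e_form})}, and the linked pairs in
$A\times R$ form the graph of a bijection, then $B$ is identifiable by $P$.
\end{enumerate}
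\end{lemma}

\begin{proof}
Identify functions on $P$ with functions on $\Lambda$. The monomial with exponent
$\beta$ becomes $x^{\beta_1}y^{\beta_2}q^{\beta_3}$, a form of degree
$\omega\cdot\beta$. Let $M_{\lambda,\beta}$ be its coordinates in the basis
$\phi_\lambda$, $\lambda\in\Lambda$, of Lemma \ref{Grid}. If
$|\lambda|>\omega\cdot\beta$ then $M_{\lambda,\beta}=0$. If
$|\lambda|=\omega\cdot\beta$ then $M_{\lambda,\beta}$ is the coefficient of this
form at the cell $\lambda$. A model $B$ is identifiable if and only if the matrix
$(M_{\lambda,\beta})_{\lambda\in\Lambda,\,\beta\in B}$ is invertible.

A nonzero term of its determinant is given by a bijection $\sigma:B\to\Lambda$
with $|\sigma(\beta)|\le\omega\cdot\beta$ for all $\beta$. Summing over $\beta$
proves (1). If equality holds in (1), then $|\sigma(\beta)|=\omega\cdot\beta$ for
all $\beta$. So $\beta_3\le1$, as all degrees in $\Lambda$ are less than $2e$. If
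$\beta_3=0$ then $\sigma(\beta)=(\beta_1,\beta_2)$, and if $\beta_3=1$ then
$(\beta_1,\beta_2)$ is linked to $\sigma(\beta)$. This proves (2).

Under the hypothesis of (3) we have $|B|=|\Lambda|$ and
$\omega\cdot u(B)=\sum_{\lambda\in\Lambda}|\lambda|$. The same argument then shows
that the determinant has exactly one nonzero term.
\end{proof}

We now choose $\Lambda$ and $\Sigma$. First replace the given instance of
three-dimensional matching by two disjoint copies of itself, numbered so that
triples $t$ and $\tau+1-t$ are copies of each other. This does not change the
answer. Call a set $I\subseteq\{1,\dots,\tau\}$ {\em balanced} if $|I|=n$ and
$\sum_{t\in I}t=n(\tau+1)/2$. If there is a perfect matching then there is a
balanced one, obtained by making the same choice in both copies. In any case the
set $I^\circ$ of the first $n/2$ and the last $n/2$ indices is balanced. Put
$$h:=n+1,\qquad p_t:=4ht,\qquad d:=4h(\tau+1),\qquad T:=\{a\in\N^2:|a|<d\}\ ,$$
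$$\nu:=|T|+3n,\qquad \Delta:=12dn,\qquad H:=\nu\Delta+1,\qquad
G:=(\nu+1)H,\qquad e:=G+2d\ .$$
The {\em centers} are the number $G$, the numbers $c_i:=4di$ for $i\in X\cup Y$,
and the numbers $c_i:=H+4di$ for $i\in Z$. Any two centers differ by at least $4d$.

Let $\Lambda$ be the smallest staircase containing the following {\em generators}:
\begin{itemize}
\item the cells of $T+[G]_e$, with center $G$;
\item for $i\in X\cup Y$, the cell $[c_i]_{e+d}$, with center $c_i$;
\item for $i\in Z$, the cells $[c_i+j]_{e+d+1}$ with $|j|\le h$, with center $c_i$.
\end{itemize}
All degrees in $\Lambda$ are at most $e+d+1<2e$. The elements of $\Sigma$ are
called {\em shifts}. They are $G$, with center $G$, and for each $t$ the numbers
$$c_{\xi_t}-p_t+1,\qquad c_{\eta_t}-p_t,\qquad c_{\zeta_t}-p_t\ .$$
We call these the $X$-shift, $Y$-shift and $Z$-shift of $t$. Their centers are
$c_{\xi_t}$, $c_{\eta_t}$ and $c_{\zeta_t}$. All shifts are distinct. Let
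$P\subset\N^3$ be the design of Lemma \ref{Graph}. Since $e$ is polynomial in $n$
and $\tau$, it is computable in polynomial time.

\begin{lemma}\label{Window}
If $s$ is a shift and $g$ is a generator with $[s]_e\le g$, then $s$ and $g$ have
the same center. Consequently, if $a\in\N^2$ and $a+[s]_e\in\Lambda$, then:
\begin{enumerate}
\item if $s=G$ then $a\in T$;
\item if $s$ is the $X$-shift of $t$ then $a\le[p_t-1]_d$, and if $s$ is the
$Y$-shift of $t$ then $a\le[p_t]_d$;
\item if $s$ is the $Z$-shift of $t$ then $a\le[p_t+j]_{d+1}$ for some $|j|\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $[s]_e\le g$ we get $0\le g_1-s\le|g|-e\le d+1$. Each of $s$ and $g_1$ is at
distance less than $d$ from its center. So the two centers differ by less than
$4d$, and they coincide. For the consequences, take a generator $g\ge a+[s]_e$ and
subtract $[s]_e$.
\end{proof}

For a balanced set $I$, let $B(I)$ be the model (\ref{e_form}) with
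\begin{align*}
A\ &:=\ T\ \cup\ \{[p_t-1]_d,\ [p_t]_d,\ [p_t]_{d+1}\ :\ t\in I\}\ ,\\
R\ &:=\ (T+[G]_e)\ \cup\ \{[c_i]_{e+d}:i\in X\cup Y\}\ \cup\ \{[c_i]_{e+d+1}:i\in Z\}\ .
\end{align*}
The set $A$ is a staircase. The set $R$ is upward closed in $\Lambda$, by Lemma
\ref{Window}(1) and because its other cells are maximal in $\Lambda$. The cells of
$A$ lie below $[G]_e=(G,2d)$ and have degree less than $e$, so
$A\subseteq\Lambda\setminus R$. Hence $B(I)$ is a staircase with $|\Lambda|$
cells. Its profile depends on $I$ only through $\sum_{t\in I}t$, so it is the
same vector $u^*$ for all balanced $I$. The degrees in $R$ are those in $A$
increased by $e$, so
\begin{equation}\label{e_target}
\omega\cdot u^*\ =\ \sum_{\lambda\in\Lambda}|\lambda|\ .
\end{equation}

\begin{lemma}\label{Profile}
There is a hierarchical model $B$ identifiable by $P$ with $u(B)\le u^*$ if and
only if there is a perfect matching. Every such $B$ satisfies $u(B)=u^*$.
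\end{lemma}

\begin{proof}
Let $I$ be a balanced perfect matching, and let $A,R$ be the sets defining
$B(I)$. Linked cells differ in degree by $e$. So by Lemma \ref{Window}, the
linked pairs in $A\times R$ are precisely the pairs $(a,a+[G]_e)$ for $a\in T$
and the pairs
$$\left([p_t-1]_d,[c_{\xi_t}]_{e+d}\right),\qquad
\left([p_t]_d,[c_{\eta_t}]_{e+d}\right),\qquad
\left([p_t]_{d+1},[c_{\zeta_t}]_{e+d+1}\right)\qquad(t\in I)\ .$$
They form a bijection, so $B(I)$ is identifiable by Lemma \ref{Graph}(3).

Conversely, let $B$ be hierarchical and identifiable with $u(B)\le u^*$. Lemma
\ref{Graph}(1) and (\ref{e_target}) give $u(B)=u^*$. Let $A$, $R$ and $\sigma$ be
as in Lemma \ref{Graph}(2). Then $A$ is a staircase and $R$ is upward closed in
$\Lambda$. Say that $a\in A$ {\em uses} the shift $s$ if $\sigma(a)=a+[s]_e$. We
extract a perfect matching in three steps.

\begin{enumerate}
\item {\em Counting shifts.}
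The third coordinate of the profile gives $|A|=\nu$. The sum of the shifts used,
counted with multiplicity, is $\sum_{\lambda\in\Lambda}\lambda_1-u^*_1$.
Evaluating this on $B(I^\circ)$, we find that it equals
$$|T|\,G+nH+\theta\ ,\qquad\mbox{where}\quad
\theta\ :=\ \sum_{i=1}^{3n}4di-\sum_{t\in I^\circ}(3p_t-1)\ .$$
Here $0\le\theta\le3n\Delta<H$. Every $X$-shift and $Y$-shift lies between $0$
and $\Delta$, and every $Z$-shift lies between $H$ and $H+\Delta$. So if $n_0$
cells use $G$ and $n_1$ cells use a $Z$-shift, the sum also equals
$n_0G+n_1H+\theta'$ with $0\le\theta'\le\nu\Delta<H$. Since $n,n_1\le\nu$ and
$G=(\nu+1)H$, we conclude that $n_0=|T|$ and $n_1=n$.

By Lemma \ref{Window}(1), the cells using $G$ are then exactly the cells of $T$.
All other cells of $A$ have degree at least $d$. By Lemma \ref{Window}(2), the
$X$-shift of $t$ can only be used by $[p_t-1]_d$, and the $Y$-shift of $t$ only by
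$[p_t]_d$. By Lemma \ref{Window}(3), the $Z$-shift of $t$ can only be used by
$$[p_t+j]_{d+1}\quad(-h\le j\le h)\qquad\mbox{and}\qquad
[p_t+j]_d\quad(-h-1\le j\le h)\ .$$
These lists are disjoint for different $t$, since the $p_t$ are $4h$ apart.
Therefore:
\begin{equation}\label{e_forced}
\begin{array}{l}
\mbox{if $[p_t+j]_d\in A$ with $-h-1\le j\le h$ and $j\notin\{-1,0\}$,}\\
\mbox{then this cell uses the $Z$-shift of $t$.}
\end{array}
\end{equation}

\item {\em Only the cells $[p_t]_{d+1}$ use $Z$-shifts.}
Fix $\zeta\in Z$, and let $J$ be the set of all $j$ with $|j|\le h$ and
$[c_\zeta+j]_{e+d+1}\in R$. We claim that if $i$ and $i+1$ are both nonzero and
lie between $-h$ and $h$, and one of them is in $J$, then both are.

Indeed, let $j\in\{i,i+1\}\cap J$. By step 1, the preimage of
$[c_\zeta+j]_{e+d+1}$ under $\sigma$ is $[p_t+j]_{d+1}$ for some $t$ with
$\zeta_t=\zeta$. Since $A$ is a staircase, it contains $[p_t+i]_d$. As
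$i\notin\{-1,0\}$, statement (\ref{e_forced}) gives $[c_\zeta+i]_{e+d}\in R$.
Upward closure of $R$ now puts both $i$ and $i+1$ in $J$, as claimed.

So if $J$ had a nonzero element, it would contain $\{1,\dots,h\}$ or
$\{-h,\dots,-1\}$. Then at least $h>n$ cells would use $Z$-shifts, contrary to
step 1. Hence $J\subseteq\{0\}$. Every cell $[c_\zeta+j]_{e+d}$ with
$-h-1\le j\le h$ lies directly below some $[c_\zeta+j']_{e+d+1}$ with
$0<|j'|\le h$, so it is not in $R$ either. This holds for all $\zeta\in Z$, so
the $Z$-shift of $t$ can only be used by $[p_t]_{d+1}$.

\item {\em The matching.}
By steps 1 and 2, there is a set $I$ of exactly $n$ indices $t$ for which
$[p_t]_{d+1}$ lies in $A$ and is mapped to $[c_{\zeta_t}]_{e+d+1}$. For $t\in I$
the staircase $A$ also contains $[p_t-1]_d$ and $[p_t]_d$. These two cells use
neither $G$ nor a $Z$-shift, so they are mapped to $[c_{\xi_t}]_{e+d}$ and
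$[c_{\eta_t}]_{e+d}$. Since $\sigma$ is injective, $I$ is a perfect matching.
\qedhere
\end{enumerate}
\end{proof}

It remains to turn the three bounds $u(B)\le u^*$ into a single bound on the
largest coordinate. We do this by adding points that contribute a fixed set of
cells to every identifiable staircase.

\vskip.2cm\noindent{\bf Theorem \ref{Three}\ }
{\it For every fixed $k\ge3$ and $f(u)=\max\{u_1,\dots,u_k\}$, it is NP-complete
to decide whether a given design $P\subset\N^k$ has an identifiable hierarchical
model of aberration at most a given number.}

\begin{proof}
Let $P$ be the design constructed above. Put $K:=e+d+2$, which exceeds every
coordinate occurring in $\Lambda$ or in $B(I^\circ)$, and put $v:=(0,0,K)$. Let
$\rho$ be the cyclic permutation of the three coordinates, and define
$$E:=B(I^\circ)+v,\qquad S:=\{0,\dots,K-1\}^3\cup\rho(E)\cup\rho^2(E),
\qquad P':=S\cup(P+v)\ .$$
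The set $S$ is a staircase, and all of its cells have third coordinate less than
$K$. The disjoint union $S\cup E$ is invariant under $\rho$, so its profile is
$(U,U,U)$ for some integer $U$. Both $P'$ and $U$ are computable in polynomial time.

We claim that the staircases identifiable by $P'$ are exactly the sets
$S\cup(B+v)$, where $B$ is a staircase identifiable by $P$. By Lemma
\ref{Grid}(1) we may test identifiability with the $\phi_\alpha$ in place of the
monomials.

Let $B'$ be a staircase identifiable by $P'$. It contains $S$ by Lemma
\ref{Grid}(3). Suppose that $\alpha\notin S$ and $\alpha_3<K$. Then $\alpha_1\ge K$
or $\alpha_2\ge K$, so $\phi_\alpha$ vanishes on $P+v$ as well as on $S$, and
$\alpha\notin B'$. Hence $B'=S\cup(B+v)$ for some staircase $B$. In the other
direction, if $B$ is a staircase identifiable by $P$, then its first two
coordinates are less than $K$ for the same reason, so $S\cup(B+v)$ is a staircase.

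For any staircase $S\cup(B+v)$, the evaluation matrix on $P'$ is block
triangular, because each $\phi_{\beta+v}$ vanishes on $S$. The block belonging to
$S$ is invertible by Lemma \ref{Grid}(2). The other block has entries
$$\phi_{\beta+v}(p+v)\ =\ \phi_v(p+v)\,\phi_\beta(p)\qquad(p\in P,\ \beta\in B)\ ,$$
and $\phi_v(p+v)\ne0$. So it is invertible if and only if $B$ is identifiable by
$P$. This proves the claim.

For such a $B$ we have $|B|=|E|$, and therefore
$$u\left(S\cup(B+v)\right)\ =\ (U,U,U)+u(B)-u^*\ .$$
Thus $P'$ has an identifiable hierarchical model of aberration at most $U/|P'|$
if and only if $P$ has one with $u(B)\le u^*$. By Lemma \ref{Profile}, this holds
if and only if there is a perfect matching.
\end{proof}

\section{Further Aberrations}

We conclude with the consequences for other criteria of the kinds considered in
\cite{BLM}. Counting undesired monomials is a generalized aberration with a
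single $\{0,1\}$-valued weight. A weighted average degree with real weights is
the aberration of a linear $f$.

\vskip.2cm\noindent{\bf Corollary \ref{Linear}\ }
{\it Unless {\rm P}${}={}${\rm NP}, the following hold for identifiable
hierarchical models.
\begin{enumerate}
\item For $k=2$, the least number of monomials outside a given staircase cannot
be approximated within any factor in polynomial time.
\item For $k=3$, the aberration given by $f(u)=-u_3$ cannot be minimized in
polynomial time.
\end{enumerate}}

\begin{proof}
Let $P\subset\Q^2$ and $N$ be an instance of the problem in Theorem \ref{Two}. The
least number of monomials outside $N$ is zero exactly when the answer is
positive. This proves (1).

For (2), consider the design $P':=(N\times\{0\})\cup(P\times\{1\})$, and call the
third variable $z$. Since $z^2=z$ on $P'$, an identifiable staircase has the form
$B=(B_0\times\{0\})\cup(B_1\times\{1\})$ with staircases $B_1\subseteq B_0$, and
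$u_3(B)=|B_1|$. The monomials divisible by $z$ vanish on $N\times\{0\}$, so
$|B_1|\le|P|$.

If $|B_1|=|P|$, then the evaluation matrix is block triangular. It is invertible
if and only if $B_1$ is identifiable by $P$ and $B_0$ is identifiable by the point
set $N$. By Lemma \ref{Grid}, the latter condition means that $B_0=N$. So the
maximum of $u_3$ equals $|P|$ if and only if $N$ contains a staircase
identifiable by $P$.
\end{proof}

Finally we consider weighted $l_r$-norms of the average degree vector.
Minimizing such a norm is the same as minimizing a positive combination of $r$-th
powers. For $r=1$ this is tractable, as recalled in \S2.

\begin{corollary}
For all fixed integers $k\ge3$ and $r\ge2$, it is NP-hard to minimize
$\sum_{h=1}^k w_h\,u_h(B)^r$ over the hierarchical models $B$ identifiable by a
given design, where $w_1,\dots,w_k$ are given positive rational numbers.
\end{corollary}

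\begin{proof}
It suffices to treat $k=3$. Take $P$, $\omega$ and $u^*$ as in Lemma
\ref{Profile}. All coordinates of $u^*$ are positive. Put
$w_h:=\omega_h/(u^*_h)^{r-1}$ and $g(u):=\sum_h w_hu_h^r$. The function $g$ is
strictly convex on the nonnegative orthant, and its gradient at $u^*$ is
$r\omega$. So for every identifiable $B$ with $u(B)\ne u^*$, Lemma
\ref{Graph}(1) and (\ref{e_target}) give
$$g(u(B))\ >\ g(u^*)+r\,\omega\cdot(u(B)-u^*)\ \ge\ g(u^*)\ .$$
By Lemma \ref{Profile}, the minimum equals $g(u^*)$ if and only if there is a
perfect matching.
\end{proof}

\end{document}
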